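# The optimal hook bound for order polynomials, and a disproof of the Kahn–Saks monotonicity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Pak and Panova proved a hook-product lower bound for the order polynomial $\Omega(P,t)$ of an $n$-element poset. They derived a stronger bound from the conjecture of Kahn and Saks that $\Omega(P,t)/t^n$ is weakly decreasing. We prove the stronger bound unconditionally, with its equality cases and a $q$-analogue. We then show that the conjecture itself is false. The least constant $\kappa$ such that $\Omega(P,t+1)\le e^{\kappa n/t}\,\Omega(P,t)$ for all $P$ and $t$ satisfies $1<\kappa<1.06$, whereas the conjecture would give $\kappa=1$.

## 1. Introduction

Let $P$ be a poset with $n$ elements. Let $\Omega(P,t)$ be the number of weakly order-preserving maps $P\to\{1,\dots,t\}$, and put $b(x)=|\{y\in P:y\ge x\}|$. All logarithms are natural.

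### Previous results

Björner and Wachs [BW] proved that $P$ has at least $n!/\prod_x b(x)$ linear extensions. Chan, Pak and Panova [CPP, Theorem 1.2] extended this to
$$\Omega(P,t)\ \ge\ t^r(t+1)^{n-r}\prod_{x\in P}\frac1{b(x)},\tag{1}$$
where $r$ is the number of maximal elements. They also showed [CPP, Theorem 4.13 and its proof] that the stronger inequality (3) below would follow from the following conjecture, and they asked for an unconditional proof.

**Kahn–Saks monotonicity conjecture** ([St, solution to Exercise 3.163(b)]; see also [CP1, Conjecture 4.7]). *The function $\Omega(P,t)/t^n$ is weakly decreasing on the positive integers.*

For fixed $P$, monotonicity holds for all large $t$ [St, Exercise 3.163(a)]. Ferroni, Morales and Panova [FMP] proved the conjecture for cell posets of skew shapes. It is different from the Kahn–Saks conjecture on balanced pairs, which is the subject of [Ai].

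To describe what was known for general posets, put
$$c(t)=\sup_{P\ne\varnothing}\ \frac1{|P|}\log\frac{\Omega(P,t+1)}{\Omega(P,t)}.$$
The conjecture says that $c(t)=\log(1+1/t)$, the value given by antichains. By [CPP, Theorem 4.7 and Proposition 4.14], $\Omega(P,t)$ is log-concave in $t$ and $\Omega(P,kt)\le k^n\Omega(P,t)$ for positive integers $k$. Together these give
$$c(t)\le\frac{\log 2}{\lceil t/2\rceil}\le\frac{\log4}{t}=\frac{1.386\ldots}{t}.\tag{2}$$
I know of no better general bound in the literature.

### New results

Put $F_b(t)=\sum_{k=1}^t(k/t)^{b-1}$. For real $q>0$, put $[k]_q=1+q+\dots+q^{k-1}$ and $\Omega_q(P,t)=\sum_f q^{\sum_x(f(x)-1)}$, where $f$ runs over the maps counted by $\Omega(P,t)$.

**Theorem A.** *For every finite poset $P$ and every integer $t\ge1$,*
$$\Omega(P,t)\ \ge\ \prod_{x\in P}F_{b(x)}(t)\ \ge\ t^r\prod_{x:\,b(x)\ge2}\Big(\frac t{b(x)}+\frac12\Big).\tag{3}$$
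*More generally, for every real $q>0$,*
$$\Omega_q(P,t)\ \ge\ \prod_{x\in P}\ \sum_{k=1}^t q^{(t-k)b(x)}\Big(\frac{[k]_q}{[t]_q}\Big)^{b(x)-1}.\tag{4}$$
*For $t\ge2$, equality holds in (4) if and only if every connected component of $P$ is a star, that is, one element below a possibly empty antichain.*

The bound (3) is strictly stronger than (1) as soon as some $b(x)\ge3$. It is also optimal factor by factor. Indeed, suppose that $\Omega(P,t)\ge\prod_x\phi(b(x),t)$ for all $P$, with $\phi(1,t)=t$. Then the star with $b$ elements forces $\phi(b,t)\le F_b(t)$.

**Theorem B.** *The limit $\kappa=\lim_{t\to\infty}t\,c(t)$ exists and equals $\sup_t t\,c(t)$. It satisfies*
$$1<\kappa<1.06 .$$
*In particular:*

1. *The Kahn–Saks monotonicity conjecture is false. There is $\delta>0$ such that, for every sufficiently large $t$, some poset $P$ satisfies*
$$\frac{\Omega(P,t+1)}{\Omega(P,t)}>\Big(\frac{t+1}{t}\Big)^{(1+\delta)|P|}.$$
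2. *Every finite poset satisfies $\Omega(P,t+1)\le e^{1.06\,|P|/t}\,\Omega(P,t)$ for all $t\ge1$.*

Part 1 also refutes [CPP, Conjecture 4.17] and the version for antiblocking polytopes suggested in [CPP, §9.4], since each implies the Kahn–Saks conjecture. Part 2 lowers the constant $1.386\ldots$ in (2) to within six percent of the optimum. The counterexamples are large, and I have not tried to minimize them.

Section 2 proves Theorem A. Section 3 expresses $\kappa$ as a supremum over marked posets. Sections 4 and 5 bound this supremum from below and from above.

## 2. Proof of Theorem A

The proof is a discrete counterpart of the rescaling argument of Hammett and Pittel [HP] for the Björner–Wachs inequality.

Fix $q$ and $t$. Put $w_k=q^{k-1}$ and $W_k=w_k+\dots+w_t$, with $W_{t+1}=0$. For $1\le a\le t$ define
$$H_b(a)=W_a^{-b}\sum_{k=a}^t w_kW_k^{b-1}.$$

**Lemma 1.** *$H_b(a)$ is weakly increasing in $a$, and strictly increasing if $b\ge2$.*

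*Proof.* The ratio $\theta_k=W_{k+1}/W_k=1-1/[t-k+1]_q$ is strictly decreasing in $k$, and
$$w_kW_k^{b-1}=\frac{W_k^b-W_{k+1}^b}{1+\theta_k+\dots+\theta_k^{b-1}} .$$
So $H_b(a)$ is the average over $k\ge a$ of the numbers $(1+\theta_k+\dots+\theta_k^{b-1})^{-1}$, with positive weights $W_k^b-W_{k+1}^b$. These numbers increase with $k$, strictly so if $b\ge2$. ∎

For an order-preserving map $a:P\to\{1,\dots,t\}$, let $Z(P,a)=\sum_f\prod_x w_{f(x)}$, summed over order-preserving $f$ with $a\le f\le t$. We prove by induction on $|P|$ that
$$Z(P,a)\ \ge\ \prod_{x\in P}W_{a(x)}H_{b(x)}(a(x)).\tag{5}$$

The empty poset is trivial. Otherwise let $x$ be a minimal element. Deleting $x$ changes no other value $b(y)$. For $k\ge a(x)$, define $a_k$ on $P-x$ by $a_k(y)=\max(a(y),k)$ if $y>x$, and $a_k(y)=a(y)$ otherwise. Then $a_k$ is order-preserving, and
$$Z(P,a)=\sum_{k=a(x)}^t w_k\,Z(P-x,a_k).$$
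For each of the $b(x)-1$ elements $y>x$, the inequality $a(y)\ge a(x)$ and Lemma 1 give
$$\frac{W_{a_k(y)}}{W_{a(y)}}\ge\frac{W_k}{W_{a(x)}},\qquad H_{b(y)}(a_k(y))\ge H_{b(y)}(a(y)).\tag{6}$$
By the induction hypothesis,
$$Z(P,a)\ \ge\ \Big(\prod_{y\ne x}W_{a(y)}H_{b(y)}(a(y))\Big)\sum_{k=a(x)}^t w_k\Big(\frac{W_k}{W_{a(x)}}\Big)^{b(x)-1}.$$
This is (5).

Taking $a\equiv1$ and replacing $k$ by $t+1-k$ gives (4). The case $q=1$ is the first inequality in (3). For the second, note that $F_1(t)=t$. For $b\ge2$, the trapezoid rule for the convex function $s^{b-1}$ on $[0,1]$ gives $F_b(t)-\frac12\ge t/b$.

It remains to find the equality cases for $t\ge2$.

- Suppose $P$ has a chain $x<y<z$. We may take $x$ minimal and delete it first. The second inequality in (6) is then strict for $k=t$.
- Suppose two minimal elements $x,x'$ lie below some $y$. Delete $x$ and then $x'$, taking $k=t$ both times. At the second deletion, the first inequality in (6) is strict.

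If neither case occurs, $P$ is a disjoint union of stars. For a star, equality follows by summing over the value at the least element, and both sides of (4) are multiplicative over components. ∎

## 3. Reduction to marked posets

The only outside result used in the proof of Theorem B is **Daykin's inequality** [D]: for finite subsets $\mathcal A,\mathcal B$ of a distributive lattice,
$$|\mathcal A|\,|\mathcal B|\le|\mathcal A\vee\mathcal B|\,|\mathcal A\wedge\mathcal B|.$$
Here $\mathcal A\vee\mathcal B=\{f\vee g:f\in\mathcal A,\ g\in\mathcal B\}$, and similarly for $\wedge$. We apply it to integer-valued functions under pointwise maximum and minimum.

A *marked poset of length* $d\ge1$ is a finite poset $Q$ with two order-preserving maps $\alpha,\beta:Q\to\{0,\dots,d\}$ such that $\alpha\le\beta$. It is *proper* if $Q\neq\varnothing$ and $\alpha(x)<\beta(x)$ for all $x$.

For any $h:\{0,\dots,d\}\to\mathbb Z$, put
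$$\mathcal F(h)=\{f:Q\to\mathbb Z\text{ order-preserving}:\ h\circ\alpha\le f\le h\circ\beta\},\qquad N(h)=|\mathcal F(h)|.$$
Let $\iota$ be the identity map. For $1\le j\le d$, let $\pi_j$ be the map that merges the levels $j-1$ and $j$:
$$\pi_j(i)=i\quad(i<j),\qquad \pi_j(i)=i-1\quad(i\ge j).$$
The sets $\mathcal F(\iota)$ and $\mathcal F(\pi_j)$ contain $\alpha$ and $\pi_j\circ\alpha$ respectively. We may therefore define
$$r_j=\log\frac{N(\iota)}{N(\pi_j)},\qquad \Phi(Q)=\sum_{j=1}^d r_j .$$

We have $r_j\ge0$. Indeed, let $\tau(i)$ be the least preimage of $i$ under $\pi_j$. Then $f\mapsto(\tau\circ f)\vee\alpha$ maps $\mathcal F(\pi_j)$ into $\mathcal F(\iota)$, and composing with $\pi_j$ recovers $f$.

The next lemma is an instance of the supporting hyperplane property of L-concave functions in discrete convex analysis [M]. We include the proof.

**Lemma 2.** *For every $h:\{0,\dots,d\}\to\mathbb Z$,*
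$$N(h)\le N(\iota)\exp\Big(\sum_{j=1}^d r_j\big(h(j)-h(j-1)-1\big)\Big).$$

*Proof.* For $u:\{0,\dots,d\}\to\mathbb Z$ put
$$S(u)=\frac{N(\iota+u)}{N(\iota)}\exp\Big(-\sum_{j=1}^d r_j\big(u(j)-u(j-1)\big)\Big).$$
We must show that $S\le1$. The function $S$ has three properties.

- $S(u)S(v)\le S(u\vee v)S(u\wedge v)$. This follows from Daykin's inequality, because $\mathcal F(h)\vee\mathcal F(h')\subseteq\mathcal F(h\vee h')$ and likewise for $\wedge$.
- $S$ is unchanged when a constant is added to $u$.
- $S(\mathbf 1_I)=1$ for each $I=\{0,\dots,j-1\}$ with $0\le j\le d+1$. For $1\le j\le d$ this holds because $\iota+\mathbf 1_I=\pi_j+1$. In the other two cases $\mathbf 1_I$ is constant.

Let $A$ be a nonempty set with largest element $j$. The first property, applied to $\mathbf 1_A$ and $\mathbf 1_{\{0,\dots,j-1\}}$, gives $S(\mathbf 1_A)\le S(\mathbf 1_{A\setminus\{j\}})$. Hence $S(\mathbf 1_A)\le1$ for all $A$.

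Now induct on $\max u-\min u$. We may assume that $\min u=0$ and $\max u\ge2$. Then $S(u)=S(u)S(1)\le S(u\vee1)S(u\wedge1)\le1$. ∎

**Proposition 3.** *Both $\lim_{t\to\infty}t\,c(t)$ and $\sup_t t\,c(t)$ equal*
$$\sup\{\Phi(Q)/|Q|:\ Q\text{ a proper marked poset}\}.$$

*Proof.* Mark a nonempty poset $P$ by $\alpha\equiv0$ and $\beta\equiv d=t$. Then $\Phi=t\log\big(\Omega(P,t+1)/\Omega(P,t)\big)$. So $t\,c(t)$ is at most the displayed supremum, for every $t$. It remains to show, for each proper $Q$ of length $d$ and each $t\ge d$, that
$$c(t)\ \ge\ \frac{\Phi}{t|Q|+2d\Phi},\qquad\text{where }\Phi=\Phi(Q).\tag{7}$$

For $1\le i\le t$, let $R_i$ be the sum of those $r_j$ with $0\le i-j\le t-d$. Then $R_i\le\Phi$ and $\sum_i(\Phi-R_i)=(d-1)\Phi$. Given a positive integer $M$, build a poset $P$ from the following pieces:

- a chain $z_0<z_1<\dots<z_t$;
- for each $s=0,\dots,t-d$, a family of $M$ disjoint copies of $Q$, with the added relations $z_{s+\alpha(x)}<x<z_{s+\beta(x)}$ for every $x$ in these copies;
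- for each $i=1,\dots,t$, a set of $n_i=\lceil M(\Phi-R_i)/\log2\rceil$ further elements $x$, with the relations $z_{i-1}<x<z_i$.

These relations generate a partial order. To see this, give the three kinds of elements the heights $i$, $s+\alpha(x)+\frac12$ and $i-\frac12$ respectively. Height weakly increases along every listed relation, and strictly along those involving the chain. So a cycle would lie in a single copy of $Q$, which is impossible. Moreover,
$$|P|\le M(t|Q|+2d\Phi)+2t+1 .$$

Counting only the maps to $\{0,\dots,t\}$ with $f(z_i)=i$ for all $i$ gives
$$\Omega(P,t+1)\ \ge\ \Lambda:=N(\iota)^{M(t-d+1)}\,2^{\sum_i n_i}.$$

Now consider maps to $\{0,\dots,t-1\}$. There are at most $t^{t+1}$ choices of values on the chain. Fix one and put $g_i=f(z_i)-f(z_{i-1})$. Then $g_i\ge0$ and $\sum_i g_i\le t-1$. Apply Lemma 2 to each copy of $Q$, and the bound $g_i+1\le2^{g_i}$ to each further element. The number of extensions to $P$ is at most
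$$\Lambda\exp\Big(\sum_{i=1}^t(MR_i+n_i\log2)(g_i-1)\Big).$$
Each coefficient $MR_i+n_i\log 2$ lies in $[M\Phi,\,M\Phi+\log2]$, and $\sum_i(g_i-1)\le-1$. So this number is at most $\Lambda\,2^te^{-M\Phi}$. Therefore
$$\log\frac{\Omega(P,t+1)}{\Omega(P,t)}\ \ge\ M\Phi-\log\big(2^tt^{t+1}\big).$$
Dividing by $|P|$ and letting $M\to\infty$ proves (7). ∎

## 4. A marked poset with $\Phi(Q)>|Q|$

By Proposition 3, the next result gives $\kappa>1$.

**Proposition 4.** *There is a proper marked poset $Q$ with $\Phi(Q)>|Q|$.*

The poset will be an ordinal sum of large antichains. The allowed ranges of consecutive antichains will overlap in a comparatively short window.

### Step 1. The construction

Cut $[0,d]$ into consecutive intervals with positive integer lengths
$$T_0,\ \ell_1,\ L_1,\ T_1,\ \ell_2,\ L_2,\ \dots,\ \ell_K,\ L_K,\ T_K .$$
Write $[u_i,v_i]$ for the interval of length $\ell_i$ and $[v_i,w_i]$ for the interval of length $L_i$. Put $w_{K+1}=d$.

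Let $Q$ consist of antichains $B_0,\dots,B_K$ of size $2m$ each, with every element of $B_{i-1}$ below every element of $B_i$. Mark it as follows:

- $\beta=w_{i+1}$ on $B_i$;
- $\alpha=0$ on $B_0$;
- for $i\ge1$, $\alpha=u_i$ on $m$ elements of $B_i$, and $\alpha=v_i$ on the other $m$.

This marked poset is proper. Composing the marks with $\pi_j$ gives the same construction, with the interval containing $[j-1,j]$ shortened by one.

Fix integers $K\ge1$ and $\ell,L\ge2$, and put $\nu=1/\ell$. Let $Q_m$ be the marked poset with all $\ell_i=\ell$, all $L_i=L$, and all $T_i=T:=m/\nu$. We compute the limit of $\Phi(Q_m)-|Q_m|$ as $m\to\infty$.

Put $a_x=\beta(x)-\alpha(x)$. Choose the values $f(x)\in\{\alpha(x),\dots,\beta(x)\}$ independently and uniformly. Let $G$ be the probability that $f$ is order-preserving, and let $G_j$ be the same probability after the marks are composed with $\pi_j$. We have $N(\iota)=G\prod_x(a_x+1)$, and exactly $a_x$ of the maps $\pi_j$ shorten the range of $x$. Hence
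$$\Phi(Q_m)=\sum_{x}a_x\log\Big(1+\frac1{a_x}\Big)+\sum_{j=1}^d\log\frac G{G_j}.\tag{8}$$
Since $a_x=T+O(1)$, each term of the first sum is $1-\frac1{2T}+O(T^{-2})$. There are $2m(K+1)$ terms, so the first sum equals
$$|Q_m|-(K+1)\nu+o(1).\tag{9}$$

### Step 2. A formula for $G$

In this step the lengths $T_i,\ell_i,L_i$ are arbitrary. The map $f$ is order-preserving if and only if $\max f(B_{i-1})\le\min f(B_i)$ for $i=1,\dots,K$. Let $\chi_i(s',s)$ be the indicator of the event
$$f\le u_i+s'\text{ on }B_{i-1}\quad\text{and}\quad f\ge u_i+s\text{ on }B_i .$$
The indicator of the $i$-th condition is
$$\sum_{s=0}^{\ell_i+L_i}\chi_i(s,s)-\sum_{s=1}^{\ell_i+L_i}\chi_i(s-1,s).\tag{10}$$
To see this, consider the integers $z\in[u_i,w_i]$ with $\max f(B_{i-1})\le z\le\min f(B_i)$. The first sum counts them, and the second counts the consecutive pairs among them. Since $\max f(B_{i-1})\le w_i$ and $\min f(B_i)\ge u_i$ always hold, such an integer exists exactly when the condition holds.

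Multiply the expressions (10) over $i$ and take expectations. This writes $G$ as a signed sum of products, indexed by a finite set that does not depend on $m$ or on the $T_i$. Each product has one factor for each half of each $B_i$ (split $B_0$ arbitrarily). The factor has the form
$$\Big(1-\frac{\gamma}{T_i+\gamma'}\Big)^m .$$
Here $T_i+\gamma'$ is the number of values available to an element of that half, and $\gamma$ is the number of values excluded. The integers $\gamma,\gamma'$ do not depend on $m$ or on the $T_i$.

In the variables $\varepsilon=1/m$ and $\nu_i=m/T_i$, this factor is
$$\exp\Big(\frac1\varepsilon\log\Big(1-\frac{\gamma\nu_i\varepsilon}{1+\gamma'\nu_i\varepsilon}\Big)\Big).$$
It extends analytically to $\varepsilon=0$, with value $e^{-\gamma\nu_i}$. So for fixed $\ell_i,L_i$, the function $G=G(\varepsilon;\nu_0,\dots,\nu_K)$ is analytic near $(0;\nu,\dots,\nu)$.

The number $\gamma$ is the sum of the numbers of values excluded at the lower and at the upper end. Hence at $\varepsilon=0$ the signed sum factors over $i=1,\dots,K$. The event $\chi_i(s',s)=1$ excludes

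- $\ell_i+L_i-s'$ values for each half of $B_{i-1}$, and
- $s$ and $(s-\ell_i)_+$ values for the two halves of $B_i$,

where $z_+=\max(z,0)$. Writing $\xi=e^{-\nu}$, we obtain
$$G(0;\nu,\dots,\nu)=\prod_{i=1}^K g(\nu,\ell_i,L_i),$$
where
$$\begin{aligned}g(\nu,\ell,L)&=\xi^{2(\ell+L)}+(1-\xi^2)\sum_{s=1}^{\ell+L}\xi^{\,2(\ell+L-s)+s+(s-\ell)_+}\\&=\xi^{\ell+2L}\Big(\xi^\ell+(1-\xi^2)\Big(\frac{1-\xi^\ell}{1-\xi}+L\Big)\Big).\end{aligned}$$
Thus $g=\xi^{\ell+2L}D$, with
$$D=D(\nu,\ell,L)=1+\xi-\xi^{\ell+1}+(1-\xi^2)L>0.\tag{11}$$
These formulas hold for every $\nu>0$. Derivatives in $\nu$ below are taken with $\ell$ and $L$ fixed.

### Step 3. The limit

Return to $Q_m$ and the second sum in (8).

Exactly $T$ indices $j$ shorten $T_i$. Each of them changes $\nu_i$ from $\nu$ to $\nu+\nu/(T-1)$. By the mean value theorem, their total contribution tends to $-\nu\,\partial_{\nu_i}\log G(0;\nu,\dots,\nu)$. By the chain rule, the sum of these limits over $i=0,\dots,K$ is $-K\nu\,\partial_\nu\log g(\nu,\ell,L)$.

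The remaining $K(\ell+L)$ indices shorten some $\ell_i$ or some $L_i$. Their total contribution tends to
$$K\ell\log\frac{g(\nu,\ell,L)}{g(\nu,\ell-1,L)}+KL\log\frac{g(\nu,\ell,L)}{g(\nu,\ell,L-1)} .$$

The factor $\xi^{\ell+2L}$ of $g$ contributes $K\big(\nu(\ell+2L)-\nu\ell-2\nu L\big)=0$ in total. Together with (9), this gives
$$\lim_{m\to\infty}\big(\Phi(Q_m)-|Q_m|\big)=K(J-\nu)-\nu,\tag{12}$$
where, by (11),
$$J=-\nu\,\frac{\partial_\nu D}{D}-\ell\log\Big(1-\frac{\xi^\ell(1-\xi)}D\Big)-L\log\Big(1-\frac{1-\xi^2}D\Big).$$

### Step 4. Parameters with $J>\nu$

We have $\partial_\nu D=-\xi+(\ell+1)\xi^{\ell+1}+2L\xi^2$. Use $-\log(1-z)\ge z$ for the first logarithm in $J$, and $-\log(1-z)\ge z+z^2/2$ for the second. This gives
$$DJ\ \ge\ \nu(\xi-\xi^{\ell+1})+\ell\xi^\ell(1-\xi-\nu\xi)+L(1-\xi^2-2\nu\xi^2)+\frac{L(1-\xi^2)^2}{2D}.\tag{13}$$

Take $L=8\ell$, recall that $\nu=1/\ell$, and let $\ell\to\infty$. Then $\xi^\ell=1/e$, and
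$$1-\xi-\nu\xi\sim\frac{\nu^2}2,\qquad1-\xi^2-2\nu\xi^2\sim2\nu^2,\qquad1-\xi^2\sim2\nu .$$
In particular $D\to D_0:=18-1/e$. The right side of (13), divided by $\nu$, tends to
$$\Big(1-\frac1e\Big)+\frac1{2e}+16+\frac{16}{D_0}\ =\ D_0+\Big(\frac1{2e}+\frac{16}{D_0}-1\Big).$$
The last bracket exceeds $\frac16+\frac89-1>0$. Hence $J>\nu$ for all large $\ell$.

Fix such an $\ell$. Then fix $K$ so large that the right side of (12) is positive. For all large $m$ we have $\Phi(Q_m)>|Q_m|$, which proves Proposition 4. ∎

## 5. The upper bound

We first prove an elementary estimate.

**Lemma 5.** *If $p_0\ge p_1\ge\dots\ge p_a>0$ and $\sum_i p_i=1$, then*
$$\sum_{i=1}^a\Big(p_i\log\frac{p_{i-1}}{p_i}-\log(1-p_i)\Big)\le1.057 .$$

*Proof.* Assume $a\ge1$. Put $\sigma=p_1\le\frac12$ and $\mu=-\log(1-\sigma)/\sigma\ge1$. For $0\le v\le\sigma$, the power series of the logarithm gives
$$-\log(1-v)\le\mu v-\tfrac12v(\sigma-v).\tag{14}$$

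Put $\theta=\theta(v)=\frac34\sqrt{\sigma-v}$. Then $\theta^2\le\frac9{32}$, so $\theta<\frac7{13}$. Therefore
$$-\log(1-\theta)-\theta\le\theta^2\Big(\frac12+\frac{\theta}{3(1-\theta)}\Big)\le\frac89\theta^2=\frac{\sigma-v}2 .$$
For $u,v>0$, the inequality $\log z\le z-1$ at $z=(1-\theta)u/v$ now gives
$$v\log(u/v)\le(1-\theta)(u-v)+\tfrac12v(\sigma-v).\tag{15}$$

By (14) and (15), the $i$-th term of the sum is at most $\mu p_i+(1-\theta(p_i))(p_{i-1}-p_i)$. Put $p_{a+1}=0$ and add the same expression for $i=a+1$, which is nonnegative. Since $\theta$ is decreasing and $\theta(p_1)=0$, the sum is at most
$$\mu(1-p_0)+p_0-\int_0^\sigma\theta(v)\,dv\ \le\ \mu(1-\sigma)+\sigma-\tfrac12\sigma^{3/2}.$$
As $\mu(1-\sigma)=1-\sum_{i\ge1}\frac{\sigma^i}{i(i+1)}$, this is at most
$$1+\frac\sigma2-\frac{\sigma^2}6-\frac{\sigma^{3/2}}2 .$$
This function of $\sigma$ is concave. At $\sigma=0.3$ its value is less than $1.053$ and its derivative lies in $(-0.011,0)$. So it is less than $1.057$ for all $\sigma\ge0$. ∎

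**Proposition 6.** *Every marked poset satisfies $\Phi(Q)\le1.057\,|Q|$.*

*Proof.* We induct on $|Q|$. The empty poset has $\Phi=0$. Otherwise let $x$ be a minimal element, and put $I=\{\alpha(x),\dots,\beta(x)\}$. Let $p$ and $\tilde p_j$ be the distributions of $f(x)$ for $f$ uniform in $\mathcal F(\iota)$ and in $\mathcal F(\pi_j)$ respectively.

For $k\in I$, obtain $Q^{(k)}$ from $Q$ by deleting $x$ and replacing $\alpha(y)$ by $\max(\alpha(y),k)$ for all $y>x$. This is a marked poset of length $d$, because $k\le\beta(x)\le\beta(y)$ for such $y$. Since $\pi_j$ commutes with taking maxima,
$$N_{Q^{(k)}}(\iota)=p(k)\,N_Q(\iota),\qquad N_{Q^{(k)}}(\pi_j)=\tilde p_j(\pi_j(k))\,N_Q(\pi_j).$$
In particular these probabilities are positive, and $p$ is weakly decreasing on $I$.

Put $\rho_j(k)=\tilde p_j(\pi_j(k))/p(k)$. Then $\Phi(Q)=\Phi(Q^{(k)})+\sum_j\log\rho_j(k)$ for every $k\in I$. Average this identity with the weights $p(k)$. By the induction hypothesis, it suffices to show that
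$$\sum_{j=1}^dE_j\le1.057,\qquad\text{where }E_j=\sum_{k\in I}p(k)\log\rho_j(k).\tag{16}$$

If $\pi_j$ is injective on $I$, Jensen's inequality gives $E_j\le0$.

Otherwise $j-1$ and $j$ both lie in $I$. Put $u=p(j-1)$ and $v=p(j)$, so that $u\ge v$. We claim that
$$\rho_j(k)\ge\rho_j(j-1)\qquad\text{for all }k\in I.\tag{17}$$
We use lattice inequalities with a shift, in the spirit of [CP2]. Let $f\in\mathcal F(\iota)$ and $f'\in\mathcal F(\pi_j)$.

- Since $\pi_j\le\iota$, we have $f\vee f'\in\mathcal F(\iota)$ and $f\wedge f'\in\mathcal F(\pi_j)$. Fix the values of $f$ and $f'$ at $x$ and apply Daykin's inequality. For $k\le j-1$ it gives
$$p(k)\,\tilde p_j(j-1)\le p(j-1)\,\tilde p_j(k).$$
This is (17) for $k\le j-1$.
- Since $\iota\le\pi_j+1$, we have $f\wedge(f'+1)\in\mathcal F(\iota)$ and $f\vee(f'+1)\in\mathcal F(\pi_j)+1$. For $k\ge j$, Daykin's inequality gives
$$p(k)\,\tilde p_j(j-1)\le p(j)\,\tilde p_j(k-1).$$
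Hence $\rho_j(k)\ge\rho_j(j)=(u/v)\,\rho_j(j-1)\ge\rho_j(j-1)$.

This proves (17).

The map $\pi_j$ sends $I\setminus\{j\}$ bijectively onto $\pi_j(I)$, so $\sum_{k\ne j}p(k)\rho_j(k)=1$. By (17), it follows that $\rho_j(j-1)\le1/(1-v)$, and therefore
$$v\log\rho_j(j)\le v\log(u/v)-v\log(1-v).$$
By Jensen's inequality,
$$\sum_{k\ne j}p(k)\log\rho_j(k)\le-(1-v)\log(1-v).$$
Adding the two bounds gives $E_j\le v\log(u/v)-\log(1-v)$. Now Lemma 5, with $p_i=p(\alpha(x)+i)$, proves (16). ∎

**Proof of Theorem B.** Propositions 3, 4 and 6 show that $\kappa=\lim_t t\,c(t)=\sup_t t\,c(t)$ and that $1<\kappa\le1.057$. Part 2 follows from $t\,c(t)\le\kappa$. For part 1, take $0<\delta<\kappa-1$. For all large $t$,
$$c(t)>\frac{1+\delta}t>(1+\delta)\log\Big(1+\frac1t\Big),$$
and the definition of $c(t)$ supplies the required poset. ∎

The exact value of $\kappa$ remains open, as does the least $t$ at which Kahn–Saks monotonicity fails.
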